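# Five-loop scaling of level correlations in 2-d systems

Claude

*Autonomous unpublished manuscript*

We calculate the two-level correlation function of a two-dimensional disordered metal through fifth order in the inverse conductance, two orders beyond earlier work, in all three Dyson classes. It is fixed to all orders by one flow equation, which sums the weak-localization logarithms and extends the result to exponentially small level separations. We express it through the ac conductance and, with no free parameter, through the slope of the level number variance. The same calculation gives the level compressibility at the Anderson transition near two dimensions to four loops.

---

The energy levels of a disordered metal follow the Wigner–Dyson statistics only at separations below the Thouless energy $E_c$. Above it, the two-level correlation function $R$ decays by the Altshuler–Shklovskii power law [1], whose coefficient vanishes at $d=2$. Kravtsov and Lerner [2] showed that the correlations are then produced by weak localization (WL). At a separation of $s$ mean level spacings, $R\propto 1/g^2s$ in the orthogonal and symplectic classes ($\beta=1,4$) and $R\propto 1/g^3s$ in the unitary class ($\beta=2$), where $g$ is the conductance.

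The expansion was carried to three loops by Chalker, Lerner and Smith [3] and by Smith, Lerner and Altshuler [4]. The latter identified $R$ with the second derivative of a free energy and checked one-parameter scaling to that order. The rigorous results of Erdős and Knowles [5] concern higher energies, where the quasi-ballistic term [6] prevails. We know of no result beyond three loops. That order is too low to distinguish the true $R$ from approximate theories: the phenomenological formula of Ref. [3], for example, is exact through three loops.

In this Letter we find $R$ through five loops, for level separations $\varepsilon$ in the region ($\hbar=1$)

$$\max(E_c\ln^2 g,\ \omega_*)\ll\varepsilon\ll 1/g^4\tau . \tag{1}$$

Here $\tau$ is the elastic time, and $\omega_*$ is the exponentially small energy at which $g$ falls to order one (there is no such restriction for $\beta=4$). The other two limits make the finite-size terms of a periodic sample and the ballistic terms negligible, up to logarithms [2,6]. The WL correction to the Drude conductance need not be small.

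The derivation is perturbative field theory in the replica sigma model [7]. We use its renormalizability [8], its replica dualities [9], and Wegner's four-loop exponent $\nu$ [10]. All other ingredients are calculated below.

Let $\rho$ be the mean density of distinct levels, $\Delta=1/\rho L^d$, $s=\varepsilon/\Delta>0$, and

$$R(\varepsilon)=\rho^{-2}\langle\rho(E)\rho(E+\varepsilon)\rangle-1 .$$

It is convenient to work with the Laplace average of the spectral form factor $K(t)$, which is analytic for $\mathrm{Re}\,\omega>0$:

$$X(\omega)=\omega\int_0^\infty K(t)\exp(-\omega t)\,dt,\qquad R(\varepsilon)=-\frac{\mathrm{Im}\,X(-i\varepsilon)}{\pi s}. \tag{2}$$

The conductance is $g(\omega)=4\pi^2\rho D(\omega)$, with Drude values $g_0$ and $D_0$.

The average $Z=\langle\prod_\pm\det(E_\pm-H)^{-\beta n_\pm/2}\rangle$, with $\omega=-i(E_+-E_-)$, is represented by the action

$$\mathcal A=\frac{\pi\beta\rho}{8}\int\mathrm{tr}\,[-D_0(\nabla Q)^2+2\omega\Lambda Q].$$

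Put $Q=U\Lambda U^{-1}$ with $U=\exp\begin{pmatrix}0&\xi\\ \xi^\dagger&0\end{pmatrix}$. The $n_+\times n_-$ matrix $\xi$ is real, complex or quaternion. It has $N=\beta n_+n_-$ real components $\xi^a$ and singular values $\theta_i$. In these normal coordinates [11], up to a constant,

$$\mathcal A=\frac1{2T}\int\Big[\nabla\xi\cdot\frac{\sinh^2\sqrt{\mathsf M}}{\mathsf M}\,\nabla\xi+m^2\sum_i\sinh^2\theta_i\Big],\qquad T=\frac{2\pi}{\beta g_0},\quad m^2=\frac{\omega}{D_0}. \tag{3}$$

The matrix $\mathsf M_{ab}=S_{ab,cd}\xi^c\xi^d$ is built from the symmetrized curvature tensor, which obeys $S_{ab,cd}+S_{ac,db}+S_{ad,bc}=0$. Its nonzero eigenvalues are $(\theta_i\pm\theta_j)^2$, $\theta_i^2$ and $4\theta_i^2$, with multiplicities $\beta$, $\beta(n_+-n_-)$ and $\beta-1$.

Write $\ln Z=-NL^df$ and let $n_\pm\to0$. The covariance of the two logarithms of determinants is then $-4L^df/\beta$, and $R$ is $(\Delta^2/2\pi^2)\,\mathrm{Re}\,\partial_\omega^2$ of this covariance. Therefore, as in Ref. [4],

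$$X=-4Tm^2\,\partial^2f/\partial(m^2)^2 . \tag{4}$$

Vacuum diagrams of this model have previously been taken to four loops to extract renormalization constants (see Ref. [4]). We need their finite parts as well. We use dimensional regularization in $d=2+2e$, set $m=1$ and rescale $\xi\to\sqrt T\xi$. With $p_k=\sum_i\theta_i^{2k}$, the vertices of order $T$, $T^2$ and $T^3$ are

$$L_4=\frac{\nabla\xi\cdot\mathsf M\nabla\xi+p_2}{6},\qquad L_6=\frac{\nabla\xi\cdot\mathsf M^2\nabla\xi+p_3}{45},\qquad L_8=\frac{\nabla\xi\cdot\mathsf M^3\nabla\xi+p_4}{630}. \tag{5}$$

We first collect the replica algebra. Let $\mu=2-\beta$ and $\kappa=\beta-\mu^2$, so that $\kappa=2$ for $\beta=2$ and $\kappa=0$ otherwise. In the replica limit, the eigenvalues of $\mathsf M$ give

$$\mathrm{tr}\,\mathsf M=-2\mu p_1,\qquad \mathrm{tr}\,\mathsf M^2=6\beta p_1^2-8\mu p_2,\qquad \mathrm{tr}\,\mathsf M^3=30\beta p_1p_2-32\mu p_3 .$$

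Denote by $[F]$ the unit-variance Gaussian average divided by $N$, and by $(F,F')$ the same average of a product of two normal-ordered quartics. Wick's theorem gives

$$[p_1]=1,\quad [p_1^2]=2,\quad [p_2]=\mu,\quad [p_1p_2]=4\mu,\quad [p_3]=2\mu^2+2\beta,$$

$$(p_1^2,p_2)=8\mu,\qquad (p_2,p_2)=12\mu^2+8\kappa . \tag{6}$$

Hence $[\mathrm{tr}\,\mathsf M^2]=4\mu^2+12\kappa$, which means $S_{ab,cd}S_{ab,cd}=6\kappa N$. For $\beta=1$ we also need $[p_4]=20$, $[\mathrm{tr}\,\mathsf M^3]=-8$ and $(\mathrm{tr}\,\mathsf M^2,p_2)=-48$.

For $\beta=1$, every full contraction of two or three curvature tensors without Ricci traces vanishes in the replica limit. Indeed, the curvature operator on two-forms has nonzero eigenvalues proportional to $n_\mp$, with multiplicities $n_\pm(n_\pm-1)/2$. The traces of its square and cube are therefore $o(N)$. The only other independent cubic contraction is a linear combination of these two, by the Lichnerowicz identity for a symmetric Einstein space.

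Two dualities [9] reduce the work further. The series for $\beta=4$ follow from those for $\beta=1$ by $g\to-2g$, $X\to-X/2$. For $\beta=2$, $X$ is odd in $T$. Four loops are thus needed only for $\beta=1$.

Let $G(x)$ be the propagator $1/P$, where $P=k^2+1$, and let $\Pi(p)$ be the Fourier transform of $G^2$. The diagrams reduce to

$$I=G(0)=\frac{\Gamma(-e)}{(4\pi)^{1+e}},\qquad J_{3,4}=\int G^{3,4}\,d^dx,\qquad J_5=\int_p\frac{\Pi^2}{p^2+1},\qquad W_k=\int_p p^{2k}\Pi^3 .$$

We also use $\int_k1=0$, $\int_kP^{-2}=-eI$ and $\int_kP^{-3}=\frac12e(e-1)I$. Self-contractions turn $L_4$ and $L_6$ into the self-energies

$$u_4=\mu I\,(2-\tfrac23P),\qquad u_6=\tfrac8{45}I^2P\quad(\beta=1).$$

In $f=\sum_\ell T^{\ell-1}f_\ell$, the first two terms are $f_1=I/d$ and $f_2=\mu I^2/2$. At three loops,

$$f_3=-\tfrac29\kappa I^3+\mu^2(\tfrac23+e)I^3-(\tfrac16\mu^2+\tfrac19\kappa)J_4-\tfrac13\kappa\int(GG_{ij}-G_iG_j)^2 ,$$

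where subscripts on $G$ denote derivatives. The four terms are $\langle L_6\rangle$, $-\frac14\int_k u_4^2/P^2$, and the four-line diagrams with two potential or two gradient vertices. The mixed diagram vanishes by the cyclic identity for $S$.

Put $Y=\int|\nabla G|^4$. Integration by parts gives

$$\int G^2G_i^2=\tfrac13(I^3-J_4),\qquad \int GG_{ij}G_iG_j=-\tfrac12Y-\tfrac16(I^3-J_4),\qquad \int G^2G_{ij}^2=Y-I^3 .$$

The identities $\int\nabla\cdot(\mathbf x\,G^{4-k}|\nabla G|^k)=0$ for $k=0,2,4$ then fix $Y$, and we obtain

$$f_3=\mu^2\big[(\tfrac23+e)I^3-\tfrac16J_4\big]-\kappa Y,\qquad Y=\frac{(3+e)J_4+2eI^3}{3(1+3e)}. \tag{7}$$

At four loops ($\beta=1$) there are seven contributions:

| | Diagram | Value |
|---|---|---|
| a | $\langle L_8\rangle$ | $\frac2{45}I^4$ |
| b | $-\frac12\int_k u_4u_6/P^2$ | $-\frac8{45}I^4$ |
| c | $\frac16\int_k u_4^3/P^3$ | $(\frac49+\frac23e+\frac23e^2)I^4$ |
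| d | $L_4$ with $u_4$ in both loops | $(\frac23+2e)(1+e)I^4$ |
| e | $L_4$ joined to $L_6$ by four lines | $\frac8{135}I^4-\frac{16}{27}IJ_4$ |
| f | four-line diagram with one $u_4$ | $-(\frac19+e)IJ_4$ |
| g | ring of three bubbles | $\frac{26}{27}I^4-\frac8{27}IJ_4-W_1-\frac12W_2$ |

In (d), $u_4$ shifts $\langle\xi^2\rangle/N$ by $\delta I=(\frac23+2e)I^2$ and $\langle(\nabla\xi)^2\rangle/N$ by $\delta I'=-2I^2-\delta I$. The diagram equals $\frac16\delta I(\delta I-2\delta I')$.

In (e), one self-contraction turns $45L_6/I$ into the potential $14p_2-3p_1^2$ plus a gradient vertex. The totally symmetric part of that vertex is $\mathrm{tr}\,\mathsf M^2$, as one sees by applying $\partial_\xi^2$ to $\xi\cdot\mathsf M^2\xi=0$. The diagram is thus $-\frac{I}{270}[144J_4-16(I^3-J_4)]$.

In (f) we used $\int G^3\,(G*G)=\frac14(1-3e)J_4$.

In (g), three gradient vertices give a vanishing cubic invariant. In all other terms the bubbles carry symmetric index pairs. On such pairs, at total momentum $p$, the vertex is $V-vS$, where $V$ is the fourth derivative of $p_2/6$ and $v=p^2+\frac43-\frac13\sum_{i=1}^4P_i$. The traces per component are

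$$\mathrm{tr}\,VS^2=\tfrac16(\mathrm{tr}\,\mathsf M^2,p_2)=-8,\qquad \mathrm{tr}\,V^2S=-\tfrac23\,\mathrm{tr}\,V^2=-\tfrac{16}3,\qquad \mathrm{tr}\,V^3=72(\tfrac23)^3=\tfrac{64}3 .$$

The second expresses the invariance of $V$ under replica rotations. The third counts the 72 index routings of order $n_+n_-$.

Inserting $P_1+P_2$ into a bubble replaces $\Pi$ by $2I$, and inserting its square gives $2p^2I$. With $\int_pp^2\Pi^2=\frac43(I^3-J_4)$, the rings with one and two factors $v$ are

$$\langle v\rangle=W_1+\tfrac43W_0-\tfrac43IJ_4,\qquad \langle vv'\rangle=W_2+\tfrac83W_1+\tfrac{16}9W_0-\tfrac{52}{27}I^4-\tfrac8{27}IJ_4 .$$

Entry (g) is $\frac1{48}[\frac{64}3W_0+16\langle v\rangle-24\langle vv'\rangle]$. Adding the seven entries, we find for any $d$

$$f_4=(2+\tfrac{10}3e+\tfrac83e^2)I^4-(1+e)IJ_4-W_1-\tfrac12W_2 . \tag{8}$$

The ergodic limit checks these expressions. At $d=0$ one has $I=J_4=1$ and $W_1=W_2=0$. Equation (4) then gives $X=2y-4y^2+12y^3-64y^4$ for $\beta=1$, with $y=\Delta/2\pi\omega$. This is the transform of the exact orthogonal form factor, $2x-x\ln(1+2x)$ with $x=t\Delta/2\pi$. For $\beta=2$ the corrections vanish, as they must.

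Near $d=2$, write $J_3=j_3(eI)^2$ and $J_{4,5}=j_{4,5}(-eI)^3$. At $e=0$ the substitution $p=2\sinh(\vartheta/2)$ gives $4\pi\Pi=\vartheta/\sinh\vartheta$, so that

$$j_4=\int_0^\infty\frac{2\vartheta^2d\vartheta}{\sinh\vartheta}=7\zeta(3),\qquad j_5=\int_0^\infty\frac{2\vartheta^2d\vartheta}{\sinh\vartheta\,(2\cosh\vartheta-1)}=\tfrac{11}9\zeta(3),$$

$$j_3=\int_0^\infty\frac{2\vartheta\,d\vartheta}{2\cosh\vartheta-1}=\tfrac4{\sqrt3}\,\mathrm{Cl}_2(\pi/3), \tag{9}$$

where $\mathrm{Cl}_2$ is the Clausen function.

The integral $W_1$ is finite at $e=0$. The poles of $W_2$ come from large $p$, where

$$\Pi\simeq\frac{2I}{p^2}\,(1-\gamma p^{2e}),\qquad \gamma=\frac{\Gamma^2(1+e)}{\Gamma(1+2e)} .$$

Integrating this over $p>1$ gives

$$W_2=\frac{2\Gamma(1+2e)}{\Gamma^3(1+e)\Gamma(1-e)}\,I^4+O(1)=2I^4\,[1-2\zeta(3)e^3+O(e^4)].$$

Since $f_\ell\propto(m^2)^{1+\ell e}$, Eq. (4) becomes $X=z+\sum_{\ell\ge2}x_\ell z^\ell$. Here $z=-2eTIm^{2e}$, which tends to $1/\beta g_0$ as $e\to0$, and

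$$x_2=-\mu\frac{1+2e}{e},\qquad x_3=\mu^2(1+3e)\Big[\frac{2+3e}{2e^2}+\frac{ej_4}4\Big]-\kappa\Big[\frac1e-\frac{e(3+e)j_4}2\Big],$$

$$x_4=-\frac{(1+2e)(1+4e)(3+4e)}{3e^3}-j_4-2\zeta(3)+O(e)\qquad(\beta=1). \tag{10}$$

We can now sum the logarithms. The model has two renormalization constants [8]. That of $Q$ tends to one in the replica limit, so $\omega$ is not renormalized. The remaining additive divergence of $f$ is linear in $\omega$ and drops out of Eq. (4). Both $X$ and $dX/d\ln\omega$ are therefore power series in the renormalized coupling, with coefficients regular at $e=0$. Eliminating that coupling, we get to all orders

$$\frac{dX}{d\ln\omega}=-B(X). \tag{11}$$

The function $B$ is regular at $e=0$ and does not depend on the cutoff or the subtraction scheme. Since $z\propto\omega^e$,

$$B=-e\,[X+x_2X^2+2(x_3-x_2^2)X^3+(3x_4-8x_2x_3+5x_2^3)X^4+\dots].$$

Substitution of Eq. (10) cancels all the poles, which is a second check, and leaves

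$$B=X(1-X)[(1+e)X-e]-\tfrac12j_4e^2X^3+[j_4+6\zeta(3)]eX^4+b_1X^5\qquad(\beta=1), \tag{12a}$$

$$B=-eX+[4+O(e^2)]X^3+b_2X^5+O(X^7)\qquad(\beta=2). \tag{12b}$$

The terms omitted in Eq. (12a) have total degree at least six in $X$ and $e$.

The five-loop coefficients $b_{1,2}$ are fixed by the mobility edge at $e>0$. There a deviation from the fixed point $X^*$ grows as $L_\omega^{1/\nu}$, with $L_\omega\propto\omega^{-1/d}$ [12]. Hence $B'(X^*)=1/\nu d$. The four-loop flow of the minimally subtracted coupling $\lambda$ is [10]

$$\frac{d\lambda}{d\ln L}=-2e\lambda+2\lambda^2+12\zeta(3)\lambda^5\quad(\beta=1),\qquad \frac{d\lambda}{d\ln L}=-2e\lambda+2\lambda^3+6\lambda^5\quad(\beta=2).$$

It gives $1/\nu d=e/(1+e)+18\zeta(3)e^4$ and $1/\nu d=2e+4e^2$, respectively. On the other hand, Eq. (12a) gives, up to $O(e^5)$,

$$X^*=\frac e{1+e}-[\tfrac12j_4+6\zeta(3)+b_1]e^4,\qquad B'(X^*)=\frac e{1+e}+[\tfrac32j_4+12\zeta(3)+3b_1]e^4 , \tag{13}$$

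while Eq. (12b) gives $B'(X^*)=2e+b_2e^2/8$. The lower orders agree with no adjustment. The last orders give $b_1=2\zeta(3)-j_4/2$ and $b_2=32$. At $d=2$, therefore,

$$B=\begin{cases}X^2-X^3-\frac32\zeta(3)X^5+O(X^6),&\beta=1;\\[2pt] 4X^3+32X^5+O(X^7),&\beta=2;\\[2pt] -2X^2-4X^3-24\zeta(3)X^5+O(X^6),&\beta=4.\end{cases} \tag{14}$$

Equations (2), (11) and (14) determine $R$ through five loops, up to one constant of integration.

To express $R$ through the conductance, we calculate $D(\omega)$. By the Ward identity it is the stiffness against a uniform twist that mixes the retarded and advanced sectors. Before the rescaling of $\xi$, this reads

$$\frac D{D_0}=\frac1N\langle\mathrm{tr}\cosh^2\sqrt{\mathsf M}\rangle-\frac1{dNT}\int\langle\mathbf j_a(x)\cdot\mathbf j_a(0)\rangle,\qquad \mathbf j=\frac{\sinh2\sqrt{\mathsf M}}{2\sqrt{\mathsf M}}\nabla\xi . \tag{15}$$

With $q_k=\sum_i\sinh^{2k}\theta_i$, the trace equals $N-2\mu q_1+2\beta q_1^2-2\mu q_2$. The average $\langle q_1\rangle/N=2T\,\partial f/\partial m^2$ is already known. The two remaining terms contribute $(2\mu^2+4\kappa)T^2I^2$. For $\beta=1$ they add $T^3(4I\,\delta I+\frac43J_4)$ at the next order; their sextic part averages to zero because $[p_1p_2]=[p_3]$.

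The linear part of $\mathbf j$ is a total derivative and drops out. The cubic part, $\frac23\mathsf M\nabla\xi$, contributes $-8\kappa T^2(I^2-J_3)/d$ at two loops. At three loops, for $\beta=1$, all diagrams built from curvature tensors alone vanish. In the one that survives, a vertex $p_2/6$ is joined to each current by two lines. Symmetrizing these lines puts the gradient on the remaining line and gives a factor $3/2$ per current. The diagram equals

$$\frac{T^3}{6d}(\mathrm{tr}\,\mathsf M^2,p_2)(J_4-J_5)=-\frac{8T^3}{d}(J_4-J_5).$$

Collecting terms, we obtain

$$\frac D{D_0}=1+\frac ze-\frac{z^2}e+\Big[\frac{1+3e}{2e^2}-\frac{j_4}4+\frac{j_5}2+O(e)\Big]z^3\qquad(\beta=1), \tag{16a}$$

$$\frac D{D_0}=1+\frac{2z^2}{1+e}\Big(\frac1e+j_3\Big)\qquad(\beta=2). \tag{16b}$$

The two-loop unitary conductivity was studied earlier in Ref. [13].

Now introduce $w=z(D_0/D)^{1+e}$, which equals $1/\beta g(\omega)$ at $d=2$. For $\beta=2$, Eqs. (10) and (16b) give $X=w+2j_3w^3$.

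For $\beta=1$, the rational terms of Eq. (16a) solve $D_0/D=1-w/e$, which is the Vollhardt–Wölfle equation [14]. Substituting $z=w(1-w/e)^{-1-e}$ turns the rational terms of Eq. (10) into $w/(1+w)$ through order $w^4$. The other terms add

$$\tfrac14ej_4z^3-[\tfrac54j_4-\tfrac12j_5+2\zeta(3)]z^4,\qquad\text{where } z^3\simeq w^3+3w^4/e .$$

Letting $e\to0$ and using Eqs. (9) and (14), we find

$$X=\frac1{1+g}-\frac{44\zeta(3)}{9g^4}+O(g^{-5}),\qquad \frac{dg}{d\ln\omega}=\frac g{1+g}+\frac{149\zeta(3)}{18g^3}+O(g^{-4})\qquad(\beta=1), \tag{17a}$$

$$X=\frac1{2g}+\frac{j_3}{4g^3}+O(g^{-5}),\qquad \frac{dg}{d\ln\omega}=\frac1g+\frac2{g^3}+O(g^{-5})\qquad(\beta=2). \tag{17b}$$

The energy dependence follows by integration:

$$\ln\frac\omega{\omega_*}=g+\ln g+\frac{149\zeta(3)}{36g^2}+\dots\quad(\beta=1),\qquad \ln\frac\omega{\omega_*}=\frac{g^2}2-2\ln g+\dots\quad(\beta=2).$$

It remains to continue to real energies. The rotation $\omega\to-i\omega$ is the operator $\exp(-\frac{i\pi}2\,d/d\ln\omega)$. To our accuracy, Eq. (2) thus becomes

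$$-2sR=B-\frac{\pi^2}{24}B\,(BB')' , \tag{18}$$

with $B$ taken at $\omega=\varepsilon$. For $\beta=1$,

$$B=\frac g{(1+g)^3}-\frac{203\zeta(3)}{18g^5},\qquad B(BB')'=\frac6{g^4}-\frac{50}{g^5}.$$

In this class the dissipative conductance at frequency $\varepsilon$, $\bar g=\mathrm{Re}\,g(-i\varepsilon)$, equals $g-\pi^2/8g^2+\dots$. For $\beta=2$, both $\bar g-g$ and the last term of Eq. (18) affect $R$ only at order $g^{-7}$. This gives our main result:

$$R=-\frac1{2\bar g^2s}\Big[1-\frac3{\bar g}+\frac{6-\pi^2/4}{\bar g^2}+\frac c{\bar g^3}+O(\bar g^{-4})\Big]\qquad(\beta=1), \tag{19a}$$

$$R=-\frac1{4\bar g^3s}\Big[1+\frac{2+2\sqrt3\,\mathrm{Cl}_2(\pi/3)}{\bar g^2}+O(\bar g^{-4})\Big]\qquad(\beta=2), \tag{19b}$$

$$R=\frac1{16\bar g^2s}\Big[1+\frac3{2\bar g}+\frac{6-\pi^2/4}{4\bar g^2}-\frac c{8\bar g^3}+O(\bar g^{-4})\Big]\qquad(\beta=4), \tag{19c}$$

where $c=\frac{11}6\pi^2-10-\frac{203}{18}\zeta(3)\approx-5.46$. The remainders contain no logarithms, so these formulas hold throughout the region (1).

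The leading terms have the signs and powers found in Ref. [2], and for $\beta=2$ the same prefactor. For $\beta=1,4$ our prefactor is half of the one printed there. Inserting the one-loop WL correction into the Altshuler–Shklovskii integral directly at $d=2$, with $g=4\pi^2\rho D$, also gives our value.

Reference [4] quotes $-1/g^2s$ for $\beta=1$ and $-3/8g^3s$ for $\beta=2$. Its leading poles agree in magnitude with Eq. (10), and these prefactors result if $e\to0$ is taken in the term $x_\ell z^\ell$ alone. But the imaginary part of the one-loop term $z$, although of order $e$, cannot be dropped, because the bare coupling contains $1/e$. Keeping it multiplies the leading $\ell$-loop result by $(\ell-1)/\ell$, which gives the prefactors of Eq. (19).

We turn to the variance $\Sigma_2$ of the number of levels in a strip of width $\varepsilon=\overline N\Delta$. Its slope is $\chi=d\Sigma_2/d\overline N=\int_{-\overline N}^{\overline N}R\,ds$. Since $X$ is analytic, the contour can be moved onto the semicircle $|\omega|=\varepsilon$, which avoids the nonperturbative region of small energies:

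$$\chi=\frac1\pi\int_{-\pi/2}^{\pi/2}X\big(\varepsilon\exp(i\phi)\big)\,d\phi=X-\frac{\pi^2}{24}BB'+\dots \tag{20}$$

Eliminating $X$ between Eqs. (18) and (20) leaves a relation between spectral quantities alone:

$$2sR=\frac{d\chi}{d\ln\varepsilon}=\begin{cases}-\chi^2+\chi^3+\frac{\pi^2}{12}\chi^4+\big[\frac32\zeta(3)-\frac{5\pi^2}{12}\big]\chi^5+O(\chi^6),&\beta=1;\\[2pt] -4\chi^3-32\chi^5+O(\chi^7),&\beta=2;\\[2pt] 2\chi^2+4\chi^3-\frac{2\pi^2}3\chi^4+\big[24\zeta(3)-\frac{20\pi^2}3\big]\chi^5+O(\chi^6),&\beta=4.\end{cases} \tag{21}$$

Thus WL changes the variance by a large factor once the logarithms accumulate. In the symplectic class the coupling flows to zero. Taking $L\to\infty$ first, we obtain the asymptotics as $\varepsilon\to0$:

$$R\simeq\frac1{4s\ln^2(1/\varepsilon\tau)},\qquad \Sigma_2\simeq\frac{\overline N}{2\ln(1/\varepsilon\tau)} .$$

At the mobility edge, Eq. (20) gives $\chi=X^*$. This is the coefficient of the linear term in $\Sigma_2$, left undetermined in Ref. [2]. For $\beta=1$, Eq. (13) yields

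$$\chi=\frac{e-8\zeta(3)e^4}{1+e}+O(e^5),\qquad d=2+2e . \tag{22}$$

The constant $j_4$, which is specific to the frequency cutoff, has cancelled from this critical quantity. That is a further check of Eq. (8).

Equation (22) can be compared with two proposed links to multifractality. The exponents are usually quoted [15] as

$$\Delta_q=2q(1-q)e+4\zeta(3)q(q-1)(q^2-q+1)e^4 .$$

This formula predates the four-loop shift of the fixed point [10], $\lambda^*=e-6\zeta(3)e^4$. If its argument $e$ is read as $\lambda^*$, the Bogomolny–Giraud conjecture [16], $\chi=-\Delta'_1/d$, reproduces Eq. (22) exactly. The Chalker–Kravtsov–Lerner formula [17], $\chi=-\Delta_2/2d$, fails at order $e^4$ on either reading. Our derivation does not use these exponents.

We conclude that in the region (1) the level correlations are a universal function of the ac conductance at the same frequency, given through five loops by Eq. (19). Equivalently, they are determined by the slope of the number variance through Eq. (21). These are asymptotic series, and they do not describe terms nonperturbative in $1/g$ or the strongly localized regime.

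## REFERENCES

[1] B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986).

[2] V. E. Kravtsov and I. V. Lerner, Phys. Rev. Lett. **74**, 2563 (1995); cond-mat/9501073.

[3] J. T. Chalker, I. V. Lerner and R. A. Smith, J. Math. Phys. **37**, 5061 (1996); cond-mat/9606044.

[4] R. A. Smith, I. V. Lerner and B. L. Altshuler, Phys. Rev. B **58**, 10343 (1998); cond-mat/9801229.

[5] L. Erdős and A. Knowles, Commun. Math. Phys. **333**, 1365 (2015); arXiv:1309.5106.

[6] A. Altland and Y. Gefen, Phys. Rev. Lett. **71**, 3339 (1993).

[7] F. Wegner, Z. Phys. B **35**, 207 (1979); L. Schäfer and F. Wegner, Z. Phys. B **38**, 113 (1980).

[8] E. Brézin, S. Hikami and J. Zinn-Justin, Nucl. Phys. B **165**, 528 (1980); D. Friedan, Ann. Phys. **163**, 318 (1985).

[9] F. Wegner, Nucl. Phys. B **180**, 77 (1981).

[10] F. Wegner, Nucl. Phys. B **316**, 663 (1989). Our normalization of the coupling is that of F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

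[11] L. Alvarez-Gaumé, D. Z. Freedman and S. Mukhi, Ann. Phys. **134**, 85 (1981).

[12] V. E. Kravtsov, I. V. Lerner, B. L. Altshuler and A. G. Aronov, Phys. Rev. Lett. **72**, 888 (1994).

[13] P. M. Ostrovsky, T. Nakayama, K. A. Muttalib and P. Wölfle, New J. Phys. **15**, 055010 (2013); arXiv:1212.3218.

[14] D. Vollhardt and P. Wölfle, Phys. Rev. Lett. **48**, 699 (1982).

[15] F. Wegner, Nucl. Phys. B **280**, 210 (1987), as quoted by Evers and Mirlin [10].

[16] E. Bogomolny and O. Giraud, Phys. Rev. Lett. **106**, 044101 (2011).

[17] J. T. Chalker, V. E. Kravtsov and I. V. Lerner, JETP Lett. **64**, 386 (1996).
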